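# A short proof of the soundness and completeness of CLA5, CLA6 and CLA7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that his arithmetics CLA5, CLA6 and CLA7 capture interactive computability in polynomial space, elementary recursive time and primitive recursive time. We give one short proof of all three theorems, including the efficient extraction of solutions and bounds. For soundness, we compose the strategies for the induction steps along a balanced binary tree. For completeness, we describe a strategy by finitely many ordinary functions.

## 1. The theorem and what is new

Let $T$ be CLA5, CLA6 or CLA7. A *$T$-bound* is, respectively, a polynomial, an elementary recursive function or a primitive recursive function. A *$T$-solution* is a solution running in polynomial space, elementary recursive time or primitive recursive time.

**Theorem** (Japaridze [2, Theorems 2.4, 5.2, 8.2]). *An arithmetical problem has a $T$-solution if and only if it is expressed by a theorem of $T$. Moreover, a polynomial-time procedure turns any extended $T$-proof of a sentence $X$ into a solution of $X$, with an explicit $T$-bound on its space (CLA5) or time (CLA6, CLA7).*

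**Previous proofs.** The main difficulty is induction in CLA5. To win $F(k)$, a machine must coordinate $k+1$ interacting strategies in space polynomial in the length of $k$.

The proof in [2, §3] maintains "aggregations" of partial plays, deleting and rebuilding their entries. It takes nine lemmas to show that this terminates, that rebuilt entries agree with deleted ones, and that the entries assemble into winning plays. Completeness is proved by reasoning inside the theory about interactive machines, using §14 and Appendix A of [1].

The later work [4] on CLA11 retains aggregations, and its treatment of induction takes about thirty pages. The 2026 survey [5] gives no new proof, and I know of no other.

**What is new.** The theorem is unchanged. The proof has two simplifications.

1. **Soundness.** We only ever compose *two* strategies, storing their histories rather than their configurations. Induction is then handled by halving. Aggregations and their analysis disappear, and one algorithm serves all three theories.
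2. **Completeness.** A strategy is described by finitely many ordinary functions. Its correctness is a true sentence that the theory never has to prove, so no interactive machine is arithmetized.

We use no lemma of [1, 2], and we do not assume the soundness or completeness of the logic CL12. The only imported result is the classical description of non-interactive complexity classes by recursion schemes, stated in §5.1.

**Credit.** Halving is Savitch's idea [6]. Beckmann and Buss [7] use his theorem for a related problem in bounded arithmetic. From Japaridze [1–3] I take delaying moves, timing out silent machines, reading a CL12-proof as a strategy, avoiding oversized moves, and weakening literals with special care for "critical" formulas. Our algorithm stores more histories than his, and I do not claim the finer resource bounds of [4].

## 2. Definitions

We recall the setting of [1, 2].

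**Games.** *Literals* are $\top$, $\bot$, equations between terms in $0,{}',+,\times$, and negated equations. Formulas are built from literals by $\wedge,\vee,\forall,\exists$ and the *choice operators* $A\sqcap B$, $A\sqcup B$, $\sqcap xA$, $\sqcup xA$. Negation is defined by De Morgan's laws, and $A\to B$ means $\neg A\vee B$. In plays and in CL12-proofs, formulas may also contain *constants*, that is, binary numerals. The length of $c$ is $|c|$.

An occurrence of a subformula is *surface* if it lies in the scope of no choice operator. The *elementarization* $\|E\|$ replaces the surface $\sqcup$-subformulas of $E$ by $\bot$ and the surface $\sqcap$-subformulas by $\top$. Call a sentence *good* if its elementarization is true.

A sentence $X$ is a game between the machine $\top$ and the opponent $\bot$. Such games are the *arithmetical problems*. A legal $\top$-move replaces a surface $A_0\sqcup A_1$ by some $A_i$, or a surface $\sqcup xA(x)$ by some $A(c)$. It is written as the address of the occurrence followed by $i$ or $c$. Legal $\bot$-moves do the same to $\sqcap$. Either player may move at any time, and the first illegal move loses.

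A *history* is a sequence $h$ of legal moves, and $X_h$ is the sentence it reaches. The number of moves in $h$ is at most the number of choice operators in $X$. The machine wins a legal run $h$ exactly when $X_h$ is good. Moves of different players rewrite disjoint subformulas, so:

> **(C)** If a $\top$-move $\alpha$ and a $\bot$-move $\beta$ are both legal in a sentence, then $\alpha\beta$ and $\beta\alpha$ are legal and reach the same sentence.

**Machines.** A *solution* of $X$ is an interactive Turing machine that wins against every opponent. It composes its moves on its work tape. It sees the moves so far on a read-only run tape, whose head cannot pass the first blank.

Let $\ell$ be the greatest length of an opponent's move so far. The machine runs in *space* $b$ if it has always used at most $b(\ell)$ work cells. It runs in *time* $b$ if each of its moves has length at most $b(\ell)$ and comes within $b(\ell)$ steps of the preceding move, or of the start.

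**The logic CL12.** Consider a sequent $E_1,\dots,E_n\Rightarrow F$. A *machine step* resolves, as in a move, a surface $\sqcup$ of $F$ or a surface $\sqcap$ of some $E_i$. An *opponent step* resolves a surface $\sqcap$ of $F$ or a surface $\sqcup$ of some $E_i$. The sequent is *stable* if $\bigwedge_i\|E_i\|\to\|F\|$ is classically valid. The rules are:

- **Choose.** Infer a sequent from the result of one machine step. A quantifier is instantiated by a constant or by a variable not bound in the premise.
- **Replicate.** Infer a sequent from the result of duplicating an antecedent formula.
- **Wait.** Infer a stable sequent from the results of all its opponent steps. Quantifiers are instantiated by fresh variables.

**The theories.** The axioms are the choice-free axioms of Peano arithmetic (PA) and $\sqcap x\sqcup y(y=x')$. There are two rules.

- **Logical Consequence (LC)** infers a sentence $F$ from sentences $E_1,\dots,E_n$ when CL12 proves $E_1,\dots,E_n\Rightarrow F$. An *extended* proof includes these CL12-proofs.
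- **Induction** infers $F(x)$ from $F(0)$ and $F(x)\to F(x')$. All three formulas are closed by prefixing $\sqcap$-quantifiers.

Every theorem of PA follows from the axioms by LC, using a single Wait.

CLA7 puts no restriction on $F$. In CLA5 and CLA6, each choice quantifier of $F$ must have a *guard* $|z|\le\tau$:
$$\sqcap z(|z|\le\tau\to H)\qquad\text{or}\qquad\sqcup z(|z|\le\tau\wedge H).$$
Here $\tau$ is a term in $|y_1|,\dots,|y_n|$ for CLA5, and in $y_1,\dots,y_n$ for CLA6. The $y_i$ differ from $z$ and are not bound in $F$ by $\forall$ or $\exists$. Their values are therefore known when $z$ is chosen.

An *explicit* bound is a list of function definitions, each by a term in $0,{}',+,\times$ and earlier functions. For CLA6 we also allow $2^x$, and for CLA7 primitive recursion. We take all bounds to be nondecreasing, with $b(\ell)\ge\ell$, and write $b^{[n]}$ for the $n$-fold iterate of $b$.

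## 3. Strategies

It is easier to program against an opponent who moves only when asked.

A *strategy* for $X$ is a deterministic program with two special instructions. The instruction `play` makes a move written in the workspace. The instruction `read` asks the opponent for one legal move, which may never come. The strategy is *winning* if, whatever answers it receives,

- it plays only legal moves;
- it always reaches another `read`;
- the current sentence is good at every `read`.

It *has bound $b$* if it uses at most $b(\ell)$ cells as long as the constants it has read have length at most $\ell$.

A strategy need not be kept in memory, because it can be rerun. Let $h$ be a history with $j$ $\top$-moves. To *consult* $\sigma$ on $h$, run $\sigma$ from the start, answer its reads with the $\bot$-moves of $h$ in order, and discard its first $j$ moves. Return its next move, or return *wait* if it first asks for more $\bot$-moves than $h$ contains. Then erase its workspace.

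Write $\sigma[h]$ for the result. Say that $h$ *follows* $\sigma$ if each $\top$-move of $h$ is the result of consulting $\sigma$ on the part of $h$ before it. The $\bot$-moves may come at any point.

**Lemma 1.** *Let $\sigma$ be winning and let $h$ follow $\sigma$. The consultation gives $\sigma$ only legal answers and terminates. If it returns a move, that move is legal after $h$. If it returns wait, $X_h$ is good.*

*Proof.* Pause the rerun just after the last discarded move, or at the start if there is none. Let $g$ be $\sigma$'s own history and $w$ the list of unread $\bot$-moves of $h$. By induction on $h$, we prove the lemma together with the invariant that $gw$ is a history and $X_{gw}=X_h$.

The invariant holds for empty $h$. Appending a $\bot$-move to $h$ just appends it to $w$.

Given the invariant, resume the rerun. Each read transfers the first move of $w$ to $g$, so the answer is legal. If $\sigma$ reads when $w$ is empty, then $X_h=X_g$ is good. Otherwise it eventually plays some $\alpha$ that is legal after $g$. By (C), $\alpha$ commutes past $w$. Thus $\alpha$ is legal after $h$, and $X_{g\alpha w}=X_{h\alpha}$. This is the invariant for $h\alpha$. ∎

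**Lemma 2.** *$X$ has a $T$-solution if and only if it has a winning strategy with a $T$-bound.*

*Proof.* Let $\sigma$ be winning with bound $b$. The machine runs $\sigma$ and answers each read with the next unread $\bot$-move on the run tape, waiting if necessary. It stops forever if that move is illegal in $\sigma$'s current sentence.

While the opponent plays legally, the real run follows $\sigma$. By Lemma 1, the machine then plays legally and does not stop. If $h$ is the complete legal run, then $\sigma[h]$ is wait, since otherwise the machine would move again. So the machine wins.

Its space is polynomial in $b(\ell)$ and the size of $X$, and so is the part of the run tape it scans. Between any move and a subsequent move of the machine, with no move in between, no configuration can repeat. Hence its time is at most exponential in such a polynomial. This suffices for CLA6 and CLA7.

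Conversely, let $M$ be a $T$-solution. Simulate $M$ on a private run tape and play its moves. Use a timeout that exceeds $M$'s time bound or, for CLA5, its number of configurations with the present run tape. Whenever no move has been made for that long, execute `read` and put the answer on the tape.

At such a read, $M$ would never move again unprompted. Since $M$ wins, the current sentence is good, and all of $M$'s moves are legal. There are boundedly many moves, so the simulation and its binary counter fit within a $T$-bound on space. ∎

## 4. Soundness

Fix an extended proof $\pi$ of size $N\ge2$. We construct a winning strategy for each line. Let $b$ be a common bound for the earlier lines, initially $b(\ell)=\ell$.

For the new line we find a $T$-bound $s=s(\ell)$ on the lengths of the constants passed between strategies. A *frame* is the memory for one run of an earlier strategy, or for storing and manipulating $O(N)$ histories and counters. These histories have $O(N)$ moves, with constants of length at most $b(s)$. A frame therefore fits in $(N+b(s))^e$ cells, for an absolute constant $e$.

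At most $\ell+3$ frames will be in use at once. Hence
$$b_{\rm new}(\ell)=(\ell+3)\bigl(N+b(s(\ell))\bigr)^e \tag{1}$$
will be a common $T$-bound for the new line and the earlier ones.

### 4.1 Axioms and LC

For a Peano axiom, just read. For the successor axiom, read $c$, play $c+1$, and read. Take $s=\ell+1$.

For LC, walk from the last sequent of the CL12-proof towards its leaves. Keep a value for each variable, initially $0$. For each antecedent formula, keep a history that follows the strategy of the earlier line from which the formula descends. The invariant is that, with the values substituted, the succedent is the current sentence and each antecedent formula is the sentence reached by its history.

- At Replicate, duplicate the history.
- At Choose, play the indicated move if it is in the succedent. Otherwise append it, as a $\bot$-move, to the appropriate history.
- At Wait, consult the antecedent strategies on their histories. If one returns a move, append it to its history. If all return wait, read a move. Pass to the premise matching the move, assigning its constant, if any, to the fresh variable.

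By Lemma 1 the invariant is preserved, and all antecedent sentences are good at each read. Stability then makes the current sentence good.

The walk has at most $N$ steps. A step raises a bound $m\ge\ell+N$ on the lengths of constants to at most $b(m)$. So we can take $s=b^{[N]}(\ell+N)$, and two frames suffice.

### 4.2 Composing two strategies

Let $\sigma$ win $A\to B$ and let $\rho$ win $B\to C$. The strategy $\sigma;\rho$ stores a history $g$ of $A\to B$ and a history $h$ of $B\to C$, both initially empty. It repeats the following round.

1. If $\sigma[g]$ is a move, append it to $g$. If it is in $A$, play it. If it is in $B$, copy it to $h$ as a $\bot$-move.
2. Otherwise, if $\rho[h]$ is a move, append it to $h$. If it is in $C$, play it. If it is in $B$, copy it to $g$ as a $\bot$-move.
3. Otherwise read a move. Append it to $g$ if it is in $A$, and to $h$ if it is in $C$.

**Lemma 3.** *The strategy $\sigma;\rho$ wins $A\to C$.*

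*Proof.* A $\top$-move in a formula is a $\bot$-move in its negation. So, by Lemma 1, each round preserves the following invariant: $g$ follows $\sigma$, $h$ follows $\rho$, and the sentences reached by $g$, by $h$ and by the actual play have the forms
$$A^*\to B^*,\qquad B^*\to C^*,\qquad A^*\to C^*.$$
Each completed round uses up a choice operator of $A$, $B$ or $C$, so a read is always reached. At a read, $\|A^*\|\to\|B^*\|$ and $\|B^*\|\to\|C^*\|$ are true by Lemma 1. Hence $A^*\to C^*$ is good. ∎

### 4.3 Induction

If $x$ is not free in $F$, the conclusion is the first premise. Otherwise, read the value $k$ of $x$ and the values $\vec c$ of the other free variables. Until all have arrived, the current sentence begins with $\sqcap$ and is good.

Put $G_0=\top$ and $G_{n+1}=F(n,\vec c)$. Supplying the appropriate values to the strategies for the premises gives winning strategies $\sigma_n$ for $G_n\to G_{n+1}$, for $0\le n\le k$. Here we identify the term $n'$ with its value.

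In CLA5 and CLA6 we modify each $\sigma_n$ slightly. It withholds any move whose constant violates its guard, and all its later moves inside the subformula created by that move. The actual sentence then has an unresolved $\sqcup z(\dots)$ where the simulated sentence has a conjunction with a false guard. Both have false elementarizations, and the opponent cannot move inside the former. So the modified strategy still wins.

Now define
$$\sigma_{i,i+1}=\sigma_i,\qquad \sigma_{i,j}=\sigma_{i,m}\,;\,\sigma_{m,j}\quad\text{for }j>i+1,\text{ where }m=\lfloor(i+j)/2\rfloor .$$
By Lemma 3, $\sigma_{i,j}$ wins $G_i\to G_j$. In particular, $\sigma_{0,k+1}$ wins $\top\to F(k,\vec c)$. Dropping an address prefix, it wins $F(k,\vec c)$.

The recursion tree has height $\lceil\log_2(k+1)\rceil\le\ell$. Each consultation erases its workspace, so **only one branch of the tree is in memory at a time**. We need at most $\ell$ frames for compositions, one for the parameters, and two for the modified strategy at the leaf. It remains to find $s$.

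**CLA5 and CLA6.** Take a $T$-bound $t$ such that every guard term of $F$ is at most $t(m)$ when its variables have length at most $m$. We can use $t(m)=m+\sum_\tau\tau(m,\dots,m)$, with $2^m$ in place of $m$ inside the sum for CLA6.

Every move stored by a composition originates with the real opponent or at a leaf. Its constant, if any, therefore has length at most $\ell$ or satisfies its guard. Copying and commuting moves preserve this property, since they do not change the guard. Thus each move in a stored history raises a bound $m\ge\ell$ on lengths to at most $t(m)$. A history has at most $2N$ moves, so
$$s=t^{[2N]}(\ell)$$
works throughout the tree.

**CLA7.** Suppose a node of height at most $r$ reads only constants of length at most $m$, where $m\ge\ell$. Then all constants at or below that node have length at most $b^{[(4N)^r]}(m)$. This is clear at a leaf, and follows by induction on $r$ because a composition runs for at most $3N+1\le4N$ rounds. So the primitive recursive bound
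$$s=b^{[(4N)^\ell]}(\ell)$$
works.

### 4.4 Efficient extraction

The strategies above are instances of one fixed recursive program, whose data are $\pi$ and a line number. The extracted machine writes $\pi$ on its work tape and runs this program as in Lemma 2. Its description can be produced in polynomial time.

For the bound, list the definitions of $t$ (where used), $s$ and $b_{\rm new}$ for each line. The iterates $b^{[N]}$ and $t^{[2N]}$ are terms with $O(N)$ function symbols. The variable iterate for CLA7 is defined by primitive recursion. Finally, append the polynomial or exponential overhead of Lemma 2. This gives an explicit $T$-bound in time polynomial in $N$, and completes the proof of soundness.

## 5. Completeness

### 5.1 Ordinary functions

A *$T$-function* is a function $\mathbb N^n\to\mathbb N$ computable in space, output included, that is at most a $T$-bound of the input length. *Bounded recursion* is primitive recursion whose result is bounded by a function already obtained. We use the following classical result, surveyed in [11].

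**Fact.** *Every $T$-function is obtained from zero, successor and projections by composition and:*

- *for CLA5, bounded recursion, with the further initial functions $+$, $\times$ and $2^{|x||y|}$ (Thompson [8]);*
- *for CLA6, bounded recursion, with the further initial functions $+$, $\times$ and $2^x$ (Grzegorczyk [9], Ritchie [10]);*
- *for CLA7, primitive recursion.*

The initial functions are monotone. So the bounds in bounded recursion can be taken to be compositions of initial functions, and hence monotone.

Call $f$ *available* if $T$ proves $\sqcap\vec x\sqcup z(z=f(\vec x))$, where $z=f(\vec x)$ is the standard PA formula for some primitive recursive definition of $f$.

**Lemma 4.** *Every $T$-function is available.*

*Proof.* We build CL12-proofs upwards, placing any needed theorems of PA in the antecedent. Leading $\sqcap$-quantifiers of the succedent are removed by Wait. To *query* an antecedent formula $\sqcap\vec x\sqcup z\,\varphi$, Replicate it, Choose the arguments, and Wait for $z$. This Wait is allowed because an antecedent formula beginning with $\sqcup$ makes a sequent stable. We finish by Choosing the answer and applying Wait with no premises.

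This gives zero, successor and projections. Successive queries give closure under composition.

Suppose that $g$ and $h$ are available and
$$f(0,\vec x)=g(\vec x),\qquad f(n',\vec x)=h(n,\vec x,f(n,\vec x)).$$
Suppose also that PA proves $|f(n,\vec x)|\le\tau$ for a guard term $\tau$ allowed in $T$. Apply Induction on $n$ to
$$\sqcup z\bigl(|z|\le\tau\wedge z=f(n,\vec x)\bigr).$$
For the basis, query $g$. For the step, Wait for the previous value and query $h$. Dropping the guard by LC shows that $f$ is available. In CLA7 no guard is needed, so that case is finished.

In CLA5 and CLA6 we obtain $+$, $\times$, predecessor and truncated subtraction, and hence $\min$. Polynomial length bounds also yield guards for CLA6, since $|y|\le y+1$.

Next suppose that $f$, defined by recursion from available functions, has an available monotone bound $B$. Add a parameter $u$, and take the minimum with $u$ at every stage of the recursion. The resulting function $f^*$ provably satisfies $|f^*|\le|u|$, so it is available. Hence so is $f(n,\vec x)=f^*(n,\vec x,B(n,\vec x))$.

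In particular, the usual polynomially bounded recursions give the length function and definition by cases. Then $2^{\min(n,|x||y|)}$ is available by recursion on $n$, its length being at most $|x||y|+1$. This gives $2^{|x||y|}$. In CLA6, $2^n$ is available with the guard $|z|\le n+1$. The Fact now applies. ∎

For each fixed $r$, the theory also proves
$$\sqcap z\bigl(\min(z,r)=0\ \sqcup\ \cdots\ \sqcup\ \min(z,r)=r\bigr).\tag{2}$$
Use Induction on $z$; the induction formula has no choice quantifiers. For the basis, Choose disjunct $0$. For the step, Wait for the opponent's disjunct $a$ and Choose disjunct $\min(a+1,r)$.

### 5.2 From functions to games

Suppose $X$ has a $T$-solution. By Lemma 2 it has a winning strategy $\sigma$ with a $T$-bound.

For a choice-free sentence $S$, let $E^S$ be $E$ with every literal $L$ replaced by $S\to L$. If $S$ is true, then $X^S$ and $X$ are the same game. So it suffices to find a true $S$ with $T\vdash X^S$.

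Let $E^\circ$ be $E$ with every literal replaced by $\top$. Call $E$ *critical* if $\|E^\circ\|$ is false. We need two observations.

**(i)** If $E$ is critical, it has a surface $\sqcup$, and by monotonicity no instance of $E$ is good.

**(ii)** If $E$ is not critical, then $(S\to\|E\|)\to\|E^S\|$ is classically valid. Indeed, $\|E^S\|$ is equivalent to $\|E\|$ when $S$ holds, and to $\|E^\circ\|$ when $S$ fails.

**Describing the strategy.** A *pattern* $p(\vec v)$ is a history of $X$ with variables in place of the chosen constants. For uniformity, each binary choice carries a dummy variable. Up to renaming, the patterns form a finite tree. Write $X_p$ for the formula reached by $p$.

The *options* at $p$ are its extensions by one $\top$-move, together with wait if $X_p$ is not critical. By (i) there is at least one option. Number the options $0,\dots,r_p$.

If $p(\vec c)$ follows $\sigma$, then $\sigma[p(\vec c)]$ selects an option, by Lemma 1 and (i). Let $f_p(\vec c)$ be its number, and let $g_p(\vec c)$ be the constant chosen. Set all values not so specified to $0$. These are $T$-functions, since we can test whether a history follows $\sigma$ by consulting $\sigma$ on its prefixes in order. Put
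$$M_{p,a}(\vec v,y):\quad \min(f_p(\vec v),r_p)=a\ \wedge\ y=g_p(\vec v).$$
By Lemma 4, querying $f_p$, $g_p$ and (2) shows that $T$ proves
$$R_p:\quad \sqcap\vec v\,\sqcup y\,\bigl(M_{p,0}\sqcup\cdots\sqcup M_{p,r_p}\bigr).$$

Define choice-free formulas $\Phi_p$ along the tree, starting with $\top$ at the root. If $q$ extends $p$ by a $\bot$-move, put $\Phi_q=\Phi_p$. If $q$ is option $a$ at $p$, with new variable $y$, put $\Phi_q=\Phi_p\wedge M_{p,a}(\vec v,y)$. By induction, if $\Phi_p(\vec c)$ is true then $p(\vec c)$ follows $\sigma$. So Lemma 1 shows that the following sentence is true:
$$S:\quad\bigwedge_{p:\ X_p\text{ not critical}}\forall\vec v\,\forall y\,\bigl(\Phi_p\wedge M_{p,\mathrm{wait}}\to\|X_p\|\bigr).$$

**The derivation.** Call a formula *pending* if it is built from choice-free formulas by one or more $\sqcup$-operators. A pending formula in the antecedent makes a sequent stable.

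**Lemma 5.** *CL12 proves $\Delta\Rightarrow X_p^S$ whenever $\Delta$ consists of:*

- *sentences $R_q$, including those for $p$ and all its extensions;*
- *choice-free formulas that together classically imply $\Phi_p$;*
- *any number of pending formulas.*

*Proof.* Use induction on $p$, from the leaves to the root, keeping free and bound variables distinct. Working upwards, Choose $\vec v$ for the arguments of $R_p$, which makes it pending.

Apply Wait as long as any antecedent formula is pending. A premise that extends $p$ by a $\bot$-move is provable by the induction hypothesis. Every other premise resolves a $\sqcup$ of a pending formula, and this can happen only finitely often. We are left with sequents that have succedent $X_p^S$, no pending antecedent formula, and some $M_{p,a}(\vec v,y)$ in the antecedent.

If option $a$ is a move, Choose that move, with $y$ as its variable. The induction hypothesis applies, because the choice-free antecedent formulas imply $\Phi_p\wedge M_{p,a}$.

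If option $a$ is wait, then $X_p$ is not critical. By the definition of $S$, the formula $\Phi_p\wedge M_{p,\mathrm{wait}}$ classically implies $S\to\|X_p\|$. By (ii), the sequent is stable. Apply Wait. Each premise extends $p$ by a $\bot$-move and is provable by the induction hypothesis. ∎

Take $p$ to be the root and $\Delta$ to be the list of all the $R_q$. By LC, $T\vdash X^S$. Since $S$ is true, $X^S$ expresses the same problem as $X$. This completes the proof of the Theorem. ∎

## References

1. G. Japaridze, Introduction to clarithmetic I, *Information and Computation* 209 (2011), 1312–1354.
2. G. Japaridze, Introduction to clarithmetic II, arXiv:1004.3236.
3. G. Japaridze, A logical basis for constructive systems, *Journal of Logic and Computation* 22 (2012), 605–642.
4. G. Japaridze, Build your own clarithmetic I: Setup and completeness; II: Soundness, *Logical Methods in Computer Science* 12(3:8) and 12(3:12) (2016).
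5. G. Japaridze, Do not throw out the baby: Clarithmetics as alternatives to weak arithmetics, arXiv:2603.26040 (2026).
6. W. J. Savitch, Relationships between nondeterministic and deterministic tape complexities, *Journal of Computer and System Sciences* 4 (1970), 177–192.
7. A. Beckmann and S. R. Buss, Improved witnessing and local improvement principles for second-order bounded arithmetic, *ACM Transactions on Computational Logic* 15(1) (2014), Article 2.
8. D. B. Thompson, Subrecursiveness: Machine-independent notions of computability in restricted time and storage, *Mathematical Systems Theory* 6 (1972), 3–15.
9. A. Grzegorczyk, Some classes of recursive functions, *Rozprawy Matematyczne* 4 (1953).
10. R. W. Ritchie, Classes of predictably computable functions, *Transactions of the American Mathematical Society* 106 (1963), 139–173.
11. P. Clote, Computation models and function algebras, in *Handbook of Computability Theory*, Elsevier, 1999, 589–681.
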